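# A short proof of the Lichnerowicz–Obata theorem for sub-Riemannian manifolds with transverse symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin and Kim proved a sharp lower bound for the first eigenvalue of the sub-Laplacian on a compact manifold of $H$-type, with equality only for the 1- and 3-Sasakian spheres. We derive the whole theorem from one divergence identity, the classical Riemannian theorem of Obata, and linear algebra. The proof needs no Weitzenböck formula on one-forms and no classification of Lie groups or Riemannian submersions. A short additional argument shows that rigidity holds without the $H$-type assumption.

## 1. Setting and results

Let $M$ be a closed connected manifold of dimension $n=d+h$, with $h\ge1$. Let $\mathcal H$ be a bracket-generating distribution of rank $d$ with a metric $g_{\mathcal H}$. We assume that $M$ has *transverse symmetries* [BG]. This means that there is an $h$-dimensional Lie algebra $\mathcal V$ of vector fields whose flows preserve $(\mathcal H,g_{\mathcal H})$, with $T_xM=\mathcal H_x\oplus\mathcal V_x$ for every $x$.

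Fix an inner product $g_{\mathcal V}$ on $\mathcal V$, not assumed ad-invariant. Let $D$ be the Levi-Civita connection of $g=\langle\cdot,\cdot\rangle=g_{\mathcal H}\oplus g_{\mathcal V}$. The operators $\operatorname{grad}$, $\operatorname{div}$, $\operatorname{Hess}$ and all integrals refer to $g$.

Throughout, $X,Y$ are horizontal fields and $Z,Z'$ are elements of the Lie algebra $\mathcal V$. We write $(X_i)$ for a local orthonormal frame of $\mathcal H$ and $(Z_a)$ for an orthonormal basis of $\mathcal V$. Endomorphisms carry the Hilbert–Schmidt norm.

The canonical connection of [BG] is the metric connection given by
$$\nabla_XY=(D_XY)_{\mathcal H},\qquad \nabla_ZX=[Z,X],\qquad \nabla Z=0 .$$
Its torsion satisfies $T(X,Y)=-[X,Y]_{\mathcal V}$. Let $R$ be its curvature, and let $\nabla f$ denote the horizontal gradient of a function $f$. The sub-Laplacian, the horizontal Ricci curvature and the skew endomorphisms $J_Z$ of $\mathcal H$ are defined by
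$$Lf=\sum_i\langle\nabla_{X_i}\nabla f,X_i\rangle,\qquad \operatorname{Ric}(X,X)=\sum_i\langle R(X_i,X)X,X_i\rangle,\qquad \langle J_ZX,Y\rangle=\langle Z,T(X,Y)\rangle .$$
The operator $-L$ has discrete spectrum and smooth eigenfunctions. Its first positive eigenvalue is $\lambda_1$.

The manifold is *Yang–Mills* if $\sum_i(\nabla_{X_i}T)(X_i,X)=0$ for all $X$. Equivalently, $\sum_i(\nabla_{X_i}J_Z)X_i=0$ for all $Z$. It is of *$H$-type* if it is Yang–Mills and $J_Z^2=-|Z|^2I$ for all $Z$.

The *1-Sasakian* and *3-Sasakian spheres* are the round spheres centred at $0$ in $\mathbb F^{m+1}$, where $m\geq1$ and $\mathbb F=\mathbb C$ or $\mathbb H$ respectively, with
$$\mathcal H_x=(\mathbb Fx)^\perp,\qquad \mathcal V=\{x\mapsto qx:\ q\in\operatorname{Im}\mathbb F\}.$$
An *equivalence* is a diffeomorphism that induces an isometry of the horizontal distributions and an isomorphism of the Lie algebras $\mathcal V$.

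**Theorem 1** (Baudoin–Kim [BK, Theorem 1.1]). *Let $M$ be of $H$-type, with $\operatorname{Ric}\ge\rho\, g_{\mathcal H}$ and $\rho>0$. Then*
$$\lambda_1\ge\frac{\rho d}{d-1+3h}.$$
*If equality holds, then $M$ is equivalent to a 1-Sasakian sphere $\mathbb S^{2m+1}(r)$ or a 3-Sasakian sphere $\mathbb S^{4m+3}(r)$, for some $m\ge1$ and $r>0$.*

Theorem 1 is the case $\kappa=h$, $\rho_2=d$ of the following statement.

**Theorem 2.** *Let $M$ be Yang–Mills. Suppose that, for positive constants $\rho,\kappa,\rho_2$,*
$$\operatorname{Ric}\ge\rho\, g_{\mathcal H},\qquad \sum_a|J_{Z_a}X|^2\le\kappa|X|^2,\qquad |J_Z|^2\ge\rho_2|Z|^2 .$$
*Put $k=d\kappa/\rho_2$. Then*
$$\lambda_1\ge \frac{\rho d}{d-1+3k}.$$
*If equality holds, then $M$ is equivalent to a 1- or 3-Sasakian sphere of radius $\sqrt{d/\lambda_1}$.*

### Previous work

In the Sasakian case the estimate goes back to Greenleaf [Gr] and the rigidity to Chang–Chiu [CC]. For the 3-Sasakian case see Ivanov–Petkov–Vassilev [IPV].

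The inequality in Theorem 2 is [BK, Theorem 3.1]. It was extended to totally geodesic foliations in [B2, §4.4], and further by Berge and Grong [BeG], whose argument is the most direct one I know. All three proofs start from a Weitzenböck formula on one-forms, such as that of [B1].

The only proof I know of the rigidity in Theorem 1 is the original one. It applies Obata's theorem to $M$, and again to the group $G$ generated by $\mathcal V$. It then uses the classification of the spheres that are Lie groups, forms the quotient $M/G$, and invokes Escobales' classification of Riemannian submersions of spheres with totally geodesic fibres [E].

### What is new

1. **A direct derivation of the estimate.** We take the divergence of one explicit vector field and complete two squares. The squares are blocks of the Riemannian tensor $\operatorname{Hess}f+fg$, so the equality case needs no second computation. After integration, the identity agrees with formulas in [BK, BeG]. The gain is that it is proved from the definitions in a few lines.
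2. **Rigidity without classification theorems.** The group $G$, the quotient, the second use of Obata's theorem and both classifications are replaced by a paragraph about anticommuting matrices. The ad-invariance of $g_{\mathcal V}$, which [BK] arranges by a choice, is proved for the given metric.
3. **Rigidity without the $H$-type condition.** To my knowledge, the equality statement of Theorem 2 is new.

From [BK] we keep two ideas: applying the extremal equations to $Zf$, and aiming at Obata's equation. The only substantial outside result we use is the following one, which [BK] also uses. The appendix recalls a short proof.

**Obata's theorem** [O]. *A closed connected Riemannian manifold of dimension $n\ge2$ that carries a function $f\not\equiv0$ with $\operatorname{Hess}f=-fg$ is isometric to the unit sphere $\mathbb S^n$.*

Sections 2–4 prove Theorem 1. Section 5 is needed only for the equality case of Theorem 2.

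## 2. A divergence identity

Put $K_Z=\frac12J_Z$ and $K_a=K_{Z_a}$.

The flow of $Z$ preserves $\mathcal H$ and $g_{\mathcal H}$. It also preserves the vertical distribution, because $\mathcal V$ is a Lie algebra. By Koszul's formula these data determine $\nabla_XY$, so the flow commutes with the horizontal gradient and with $L$. Hence
$$\nabla_Z\nabla f=[Z,\nabla f]=\nabla(Zf),\qquad L(Zf)=Z(Lf). \tag{1}$$

Koszul's formula also gives $2\langle D_XZ,Y\rangle=-\langle[X,Y],Z\rangle$ and $\langle D_XZ,Z'\rangle=0$. Therefore
$$D_XZ=K_ZX,\qquad D_XY=\nabla_XY+\sum_a\langle X,K_aY\rangle Z_a. \tag{2}$$
In particular $D_ZX=K_ZX+[Z,X]$ is horizontal. So $\operatorname{div}X=\sum_i\langle\nabla_{X_i}X,X_i\rangle$, and $Lf=\operatorname{div}\nabla f$.

For $f\in C^\infty(M)$, write
$$\operatorname{grad}f=U+W,\qquad U=\nabla f,\qquad W=\sum_a(Z_af)Z_a,$$
and put $K_W=\sum_a(Z_af)K_a$. Define endomorphisms of $\mathcal H$ by $AX=\nabla_XU$ and $S=A+K_W$. By (2),
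$$D_X\operatorname{grad}f=SX+\sum_a\big\langle X,\ \nabla(Z_af)+K_aU\big\rangle Z_a. \tag{3}$$
Thus $S$ is the horizontal block of $\operatorname{Hess}f$. It is symmetric, and $\operatorname{tr}S=\operatorname{tr}A=Lf$.

**Lemma 3.** *Let $M$ be Yang–Mills, and put $P=\sum_a\langle\nabla(Z_af),K_aU\rangle$. Then*
$$\operatorname{div}\big(\nabla_UU+4K_WU\big)=\operatorname{Ric}(U,U)+U(Lf)+|S|^2+3|K_W|^2+6P. \tag{4}$$

*Proof.* We compute at a point, using an orthonormal frame $(X_i)$ that is $\nabla$-parallel at that point. There
$$[X_i,U]=AX_i-T(X_i,U)=AX_i+2\sum_a\langle K_aU,X_i\rangle Z_a .$$
As in Yano's Riemannian formula [Y], we trace the definition of curvature. Using $\nabla_{Z_a}U=\nabla(Z_af)$ from (1), we get
$$\begin{aligned}
\operatorname{div}(\nabla_UU)&=\operatorname{Ric}(U,U)+\sum_i\langle\nabla_U\nabla_{X_i}U,X_i\rangle+\sum_i\langle\nabla_{[X_i,U]}U,X_i\rangle\\
&=\operatorname{Ric}(U,U)+U(Lf)+\operatorname{tr}(A^2)+2P .
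\end{aligned}$$
Since $K_a$ is skew, the Yang–Mills condition gives $\operatorname{div}(K_aU)=\operatorname{tr}(K_aA)$. By the product rule,
$$\operatorname{div}(K_WU)=P+\operatorname{tr}(K_WA).$$
Finally, $A=S-K_W$ with $S$ symmetric and $K_W$ skew. So $\operatorname{tr}(A^2)=|S|^2-|K_W|^2$ and $\operatorname{tr}(K_WA)=|K_W|^2$, and (4) follows. ∎

## 3. The estimate

We work under the hypotheses of Theorem 2, since this costs nothing extra. For Theorem 1, read $k=h$.

**Normalization.** Replace $(g_{\mathcal H},g_{\mathcal V})$ by $(s\,g_{\mathcal H},t\,g_{\mathcal V})$, with constants $s,t>0$. This preserves the connection $\nabla$ and the Yang–Mills condition. It divides $\lambda_1$ and $\rho$ by $s$, multiplies $J_Z$ by $t/s$, and multiplies $\kappa$ and $\rho_2$ by $t/s^2$. In particular $k$ is unchanged.

We choose $s$ and $t$ so that $\lambda_1=d$ and $\rho_2=4d$. Then
$$|K_Z|^2\ge d|Z|^2,\qquad \sum_a|K_aX|^2\le k|X|^2 . \tag{5}$$
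If $M$ was of $H$-type, we now have $K_Z^2=-|Z|^2I$. We must show that $\rho\le d-1+3k$, and that equality forces a 1- or 3-Sasakian sphere of radius $1$.

**Completing the squares.** Let $E=\{f: Lf=-d\cdot f\}\neq\{0\}$ be the first eigenspace. By (1), every $Z\in\mathcal V$ maps $E$ into $E$. Every $u\in E$ satisfies $\int|\nabla u|^2=d\int u^2$.

Let $f\in E$. Then $U(Lf)=-d|U|^2$. Since $\operatorname{tr}S=-d\cdot f$,
$$\int|S|^2=\int|S+fI|^2+d\int f^2=\int|S+fI|^2+\int|U|^2 .$$
By (5), and because $Z_af\in E$,
$$\int|K_W|^2\ge d\sum_a\int(Z_af)^2=\sum_a\int|\nabla(Z_af)|^2 .$$
Integrating (4) and inserting these three facts gives
$$0\ge\int\Big((\rho-d+1)|U|^2+|S+fI|^2+3\sum_a|\nabla(Z_af)+K_aU|^2-3\sum_a|K_aU|^2\Big).$$
By (5) again,
$$(d-1+3k-\rho)\int|U|^2\ \ge\ \int|S+fI|^2+3\sum_a\int|\nabla(Z_af)+K_aU|^2 . \tag{6}$$
For $f\ne0$ we have $\int|U|^2>0$, so $\rho\le d-1+3k$. This proves the inequality in both theorems.

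## 4. Rigidity

Suppose that $\rho=d-1+3k$. Then the squares in (6) vanish. In view of (3), every $f\in E$ satisfies
$$\nabla(Zf)=-K_Z\nabla f,\qquad D_X\operatorname{grad}f=-fX . \tag{7}$$

**Step 1: the action of $\mathcal V$ on $E$.** Assume the $H$-type condition. Applying (7) to $Zf$ and then to $f$ gives
$$\nabla(Z^2f)=K_Z^2\nabla f=-|Z|^2\nabla f.$$
Take the divergence and divide by $-d$. This yields
$$Z^2f=-|Z|^2f\qquad(f\in E,\ Z\in\mathcal V). \tag{8}$$
The $H$-type condition is not used again.

**Step 2: $(M,g)$ is the unit sphere.** Polarizing (8) gives $ZZ'+Z'Z=-2\langle Z,Z'\rangle I$ on $E$. Hence, as operators on $E$,
$$-2\langle[Z,Z'],Z'\rangle I=[Z,Z']Z'+Z'[Z,Z']=[Z,(Z')^2]=0 .$$
So the flow of $Z$ preserves the vertical metric. It already preserves $g_{\mathcal H}$ and the splitting, so $Z$ is a Killing field of $g$.

A Killing field of constant length satisfies $D_ZZ=-\frac12\operatorname{grad}|Z|^2=0$. Therefore, for $f\in E$,
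$$\operatorname{Hess}f(Z,Z)=Z^2f=-f|Z|^2 .$$
By (7), the symmetric tensor $\operatorname{Hess}f+fg$ also vanishes whenever one argument is horizontal. So it vanishes identically. By Obata's theorem we may identify $(M,g)$ with the unit sphere in $\mathbb R^{n+1}$.

**Step 3: $\mathcal V$ acts by imaginary scalars.** Each $Z\in\mathcal V$ is a Killing field of the sphere, so $Z(x)=B_Zx$ for a skew matrix $B_Z$. Since $|B_Zx|=|Z|$ for every unit vector $x$, we have
$$B_Z^2=-|Z|^2I,\qquad\text{and hence}\qquad B_ZB_{Z'}+B_{Z'}B_Z=-2\langle Z,Z'\rangle I .$$
Give $\mathfrak b=\{B_Z:Z\in\mathcal V\}$ the inner product of $\mathcal V$. Two elements of $\mathfrak b$ are then orthogonal exactly when they anticommute. Also, $\mathfrak b$ is closed under commutators, because $\mathcal V$ is a Lie algebra. Put $\mathbb F=\mathbb RI\oplus\mathfrak b$.

If $h=1$, then $\mathbb F\cong\mathbb C$. If $h\ge2$, take orthonormal $B_1,B_2\in\mathfrak b$. Then $B_3=B_1B_2=\frac12[B_1,B_2]$ lies in $\mathfrak b$, and $B_1,B_2,B_3$ satisfy the quaternion relations. An element of $\mathfrak b$ orthogonal to all three anticommutes with $B_1$ and $B_2$, so it commutes with the invertible matrix $B_3$. It also anticommutes with $B_3$, so it is zero. Thus $h=3$ and $\mathbb F\cong\mathbb H$. In both cases $\mathfrak b=\operatorname{Im}\mathbb F$.

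Now $\mathbb R^{n+1}$ is a left $\mathbb F$-vector space in which unit scalars act isometrically. Choose unit vectors $e_0,\dots,e_m$ successively, each orthogonal to the $\mathbb F$-span of the previous ones, until they span. They give an $\mathbb F$-linear isometry $\mathbb R^{n+1}\cong\mathbb F^{m+1}$. Under it,
$$\mathcal V=\{x\mapsto qx:q\in\operatorname{Im}\mathbb F\},\qquad \mathcal H_x=(\mathbb Rx\oplus\mathcal V_x)^\perp=(\mathbb Fx)^\perp .$$
Since $d>0$, we have $m\ge1$. This is the 1- or 3-Sasakian sphere of radius $1$. Undoing the normalization gives the radius $\sqrt{d/\lambda_1}$. Theorem 1 is proved. ∎

## 5. Removing the $H$-type assumption

To finish Theorem 2, it suffices to derive (8) from (5) and (7). Steps 2 and 3 then apply unchanged.

For $u,v\in E$, set
$$Q(u,v)=uv+\langle\operatorname{grad}u,\operatorname{grad}v\rangle .$$
By (7), all horizontal derivatives of this function vanish. Since $\mathcal H$ is bracket-generating and $M$ is connected, the function is constant. So $Q$ is an inner product on $E$ that can be evaluated at any point of $M$.

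Fix $f\in E$, $Z\in\mathcal V$ and a critical point $p$ of $f$. We claim that
$$\operatorname{grad}(Zf)=-fZ\quad\text{at }p. \tag{9}$$
By (7), $Y(Zf)=\langle\operatorname{grad}f,K_ZY\rangle$. This vanishes at $p$, so the vector $\zeta=(\operatorname{grad}(Zf)+fZ)_p$ is vertical. Differentiating along $X$ and using (7) again gives $XY(Zf)=f\langle K_ZX,Y\rangle$ at $p$. Hence, at $p$,
$$[X,Y](Zf)=2f\langle K_ZX,Y\rangle=-f\langle Z,[X,Y]\rangle .$$
Thus $\langle\zeta,[X,Y]\rangle=0$ for all $X,Y$, which means that $K_\zeta=0$ at $p$. By (5), $\zeta=0$. This proves (9).

Evaluating $Q$ at $p$ now gives
$$Q(f,Zf)=0,\qquad Q(Zf,Zf)=|Z|^2f(p)^2=|Z|^2Q(f,f).$$
These identities hold for every $f\in E$. By polarization, $Z$ is skew with respect to $Q$, and
$$Q(Z^2u,v)=-Q(Zu,Zv)=-|Z|^2Q(u,v)\qquad(u,v\in E).$$
This is (8), and Theorem 2 is proved. ∎

## Appendix. Obata's theorem

For completeness we recall a proof by Gallot's cone method [Ga].

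On the cone $(0,\infty)\times M$ with metric $dr^2+r^2g$, the function $F=rf$ has Hessian $r(\operatorname{Hess}f+fg)=0$. So its gradient $\xi$ is a nonzero parallel field. In particular $\xi$ is Killing, and the norm $|\mathrm{Rm}|$ of the curvature of the cone is constant along its flow lines.

Start at a point where $F\neq0$, and follow $\pm\xi$ in the direction in which $|F|$ increases. Then $|F|$ grows linearly, while $r\ge|F|/\max|f|$ and $|\dot r|\le|\xi|$. Since $M$ is compact, the flow line exists for all positive time, and $r\to\infty$ along it. By scaling, $|\mathrm{Rm}|=O(r^{-2})$, so $\mathrm{Rm}$ vanishes at the starting point. Such points are dense, so the cone is flat.

Hence $M$ has constant curvature $1$, and $M=\mathbb S^n/\Gamma$ with $\Gamma$ acting freely. The lift of $f$ satisfies $f''=-f$ along great circles. It therefore equals $f(p)\langle p,\cdot\rangle$, where $p$ is a maximum point. This function has a unique maximum, so $\Gamma$ fixes $p$ and is trivial. ∎
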